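\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[The asymptotic clique chromatic number]{The asymptotic clique chromatic number of binomial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clique chromatic number of a graph is the least number of colours in a vertex colouring under which every maximal clique with at least two vertices receives more than one colour. We determine this parameter for the random graph $\G(n,p)$ up to a factor $1+o(1)$, for every $p=p(n)$ for which it tends to infinity. One formula covers the whole range. It gives the leading constants through the transitions near $n^{-1/2}$ and $n^{-2/5}$, settles the case of constant $p<1/2$, and reveals a drop from order $(\log n)/p$ to order $(\log\log n)/p$ just above $p=n^{-1/3}$.
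\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{clique} of a graph $G=(V,E)$ is a set of pairwise adjacent vertices. It is \emph{maximal} if no further vertex is adjacent to all its members. A set of vertices is \emph{maximal-clique-free} if it contains no maximal clique of $G$ with two or more vertices. A \emph{clique colouring} is a partition of $V$ into maximal-clique-free colour classes, and the \emph{clique chromatic number} $\chi_c(G)$ is the least possible number of classes. It never exceeds the chromatic number $\chi(G)$, and the two agree for triangle-free graphs. For deterministic graphs, Mohar and \v{S}krekovski~\cite{MS} showed that three colours suffice in the planar case, Bacs\'o et al.~\cite{BGGPS} gave a bound in terms of dominating sets, and Joret, Micek, Reed and Smid~\cite{JMRS} showed that the largest value on $n$ vertices has order $\sqrt{n/\log n}$.

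We work with the \emph{binomial random graph} $\G(n,p)$, in which each pair from $V=[n]$ is an edge with probability $p=p(n)$, independently of the other pairs. Limits are taken as $n\to\infty$, and \emph{whp} means with probability tending to $1$. We write $f\sim g$ if $f/g\to1$, and $f\ll g$ if $f/g\to0$. An $o(1)$ term may have either sign, and logarithms are natural.

McDiarmid, Mitsche and Pra\l at~\cite{MMP} began the study of $\chi_c(\G(n,p))$. They found its asymptotic value for $1/n\ll p\le n^{-1/2-\eps}$, its order for $n^{-1/2+\eps}\le p\le n^{-2/5-\eps}$, and weaker estimates elsewhere. For $p=1/2$, Alon and Krivelevich~\cite{AK} proved that the order is $\log n$. Demidovich and Zhukovskii~\cite{DZ} obtained the asymptotic value $\frac12\log_{1/(1-p)}n$ for constant $p\ge1/2$, and left open the case of constant $p<1/2$. Lichev, Mitsche and Warnke~\cite{LMW} explained the jump near $n^{-1/2}$. They found the order there, except when $np^2/\log n$ is between about $1/4$ and $1/2$, and they gave estimates within logarithmic factors for all $p$. Fernandez and Warnke~\cite{FW} proved that the order is $(\log n)/p$ for $n^{-2/5+\eps}\ll p\ll n^{-1/3}$ and for $n^{-1/3+\eps}\ll p\ll1$. They also found the asymptotic value for $n^{-o(1)}\le p\ll1$, and for $(\log n)^{\omega}n^{-2/5}\le p\ll n^{-1/3}$ with $\omega\to\infty$, and they asked what happens near $n^{-1/3}$.

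We determine the asymptotic value in all the remaining cases. Let $M=M(n,p)$ be the solution in $(0,n)$ of
\begin{equation}\label{eq:M}
\sum_{j\ge2}\frac{M^{j-1}}{j!}\,p^{\binom j2}e^{-np^j}=\log\frac nM .
\end{equation}
It is unique, since the left side increases with $M$ and the right side decreases. Put $\lambda=\log\frac1{1-p}$, $x=\lambda n/M$, and
\begin{equation}\label{eq:chistar}
\chi^*=\min_{t\ge0}\left(t+\frac{n(1-p)^t}{M}\right)=
\begin{cases}
n/M&\text{if }x\le1,\\
(1+\log x)/\lambda&\text{if }x\ge1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $pn\to\infty$ and $1-p=n^{-o(1)}$, and let $G\in\G(n,p)$. Then whp $\chi_c(G)\sim\chi^*$. Explicitly, the following hold whp.
\begin{itemize}
\item[(a)] If $p\ll n^{-2/5}(\log n)^{1/5}$ then, with $u=e^{-np^2}$ and $\ell=\log\big(pn(u+\sqrt p)\big)$,
\[
\chi_c(G)\sim\frac{pn}{4\ell}\left(u+\sqrt{u^2+\tfrac83p\ell}\right).
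\]
\item[(b)] If $p\sim c\,n^{-2/5}(\log n)^{1/5}$ for a constant $c>0$, and $y=c^{5/2}\sqrt{5/12}$, then $\chi_c(G)\sim y/p$ when $y\le1$, and $\chi_c(G)\sim(1+\log y)/p$ when $y\ge1$.
\item[(c)] If $n^{-2/5}(\log n)^{1/5}\ll p\le n^{-\eps}$ for a constant $\eps>0$, then
\[
\chi_c(G)\sim\frac1p\,\max_{j\ge3}\left(\log\big(np^{1+j/2}\big)-\frac{np^j+\log\log n}{j-1}\right),
\]
where $j$ ranges over integers.
\item[(d)] If $p=n^{-o(1)}$, then $\chi_c(G)\sim\frac12\log_{1/(1-p)}n$.
\end{itemize}
\end{theorem}

The two hypotheses exclude only cases in which $\chi_c(G)$ does not tend to infinity. If $pn=O(1)$ then whp $\chi(G)=O(1)$. If $1-p\le n^{-\eps}$ then whp there is a dominating set of bounded size, and Lemma~\ref{lem:nbhd} below gives $\chi_c(G)=O(1)$. Two special cases show the shape of the answer.

\begin{corollary}\label{cor:main}
Let $G\in\G(n,p)$. If $p=n^{-\rho}$ for a constant $\rho\in(0,1)$, then whp
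\[
\chi_c(G)\sim
\begin{cases}
pn/\big(2(1-\rho)\log n\big)&\text{if }\rho>1/2,\\
\sqrt n/(e\log n)&\text{if }\rho=1/2,\\
p^{3/2}n/\sqrt{(6-9\rho)\log n}&\text{if }2/5\le\rho<1/2,\\
\big(1-\rho-\frac\rho2\lceil1/\rho\rceil\big)(\log n)/p&\text{if }\rho<2/5.
\end{cases}
\]
If $np^3=c\log n$ for a constant $c>0$, then whp
\[
\chi_c(G)\sim
\begin{cases}
\big(\frac16-\frac c2\big)(\log n)/p&\text{if }c<1/3,\\
\frac23(\log\log n)/p&\text{if }c\ge1/3.
\end{cases}
\]
\end{corollary}

The formula~\eqref{eq:chistar} reflects two kinds of colour class. First, any subset of a neighbourhood is maximal-clique-free, and $t$ neighbourhoods leave about $n(1-p)^t$ vertices uncoloured. Second, a set may avoid maximal cliques by chance. Roughly, \eqref{eq:M} says that at size $M$ the expected number of maximal cliques in a set equals the logarithm of the number of sets. For the upper bound we show that classes of the second kind can be packed efficiently. For the lower bound we show that there is no third kind: a maximal-clique-free set that is substantially larger than $M$ lies almost entirely in one neighbourhood (Theorems~\ref{thm:sharp} and~\ref{thm:general}).

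Several ideas are taken from earlier work. Colouring by neighbourhoods comes from~\cite{BGGPS,MMP}, and it is followed by a separate colouring of the remaining vertices in~\cite{FW}. Building a clique from parts, some of which avoid particular outside vertices, goes back to~\cite{AK} and was developed in~\cite{DZ,FW}. Outside vertices are separated by degree in~\cite{LMW}. We apply the second moment method to colourings, as Achlioptas and Naor~\cite{AN} did, and we strengthen its conclusion by concentration, as Frieze~\cite{Frieze} did for independent sets.

\section{Preliminaries}

The following inequalities can all be found in~\cite[Chapter 2]{JLR}. \emph{Chernoff's bounds} state that if $Z$ is binomial or hypergeometric with mean at most $\mu$, then
\[
\Prob(|Z-\E Z|\ge\delta\mu)\le2e^{-\delta^2\mu/3}\quad(0<\delta\le1),
\qquad
\Prob(Z\ge y)\le e^{-y}\quad(y\ge7\mu).
\]
\emph{Harris's inequality} states that two decreasing events in $\G(n,p)$ are positively correlated, while an increasing and a decreasing event are negatively correlated. \emph{Azuma's inequality} concerns a function $Y$ of a random graph on at most $N$ vertices which changes by at most $1$ when the edges at one vertex are altered. It bounds each of $\Prob(Y\ge\E Y+y)$ and $\Prob(Y\le\E Y-y)$ by $e^{-y^2/(2N)}$.

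For a set $K$ of vertices put $w_K=p^{\binom{|K|}2}$. We use \emph{Janson's inequality} in the following form.

\begin{lemma}\label{lem:janson}
Let $\cF$ be a family of vertex sets of size at least $2$. Let $\mu=\sum_{K\in\cF}w_K$, and let $\Delta=\sum w_Kw_{K'}/w_{K\cap K'}$, summed over ordered pairs of distinct members with $|K\cap K'|\ge2$. The probability that no member of $\cF$ is a clique of $\G(n,p)$ is at most $\min\{e^{-\mu+\Delta},\,e^{-\mu^2/(\mu+\Delta)}\}$.
\end{lemma}

From now on $G\in\G(n,p)$, the hypotheses of Theorem~\ref{thm:main} hold, and $n$ is large. We write $\Gamma(v)$ for the neighbourhood of $v$, and say that $v$ \emph{covers} $K$ if $K\subseteq\Gamma(v)$. For $T\subseteq V$, let $U(T)$ be the set of vertices outside $T$ with no neighbour in $T$. Put
\[
L=\log(1/p),\qquad \Lambda=\log(n/M),\qquad u_j=e^{-np^j}.
\]
It suffices to prove the theorem along a subsequence of any given sequence of values of $n$. We may therefore assume that $p$, $x$ and the other numerical quantities we consider have limits, possibly infinite. In particular, $L/\log n\to\rho\in[0,1]$.

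When $0<\rho\le1/2$ we set $k=\lceil1/\rho\rceil$, so that $np^{k-1}=n^{\Omega(1)}$ and $np^{k+1}=n^{-\Omega(1)}$. We also set
\[
M_j=p^{-j/2}\left(\frac{\log n}{u_j}\right)^{1/(j-1)},
\qquad
F(m)=\frac{u_k\,m^{k-1}p^{\binom k2}}{k!}+\frac{m^kp^{\binom{k+1}2}}{(k+1)!}.
\]

\begin{lemma}\label{lem:M}
\begin{itemize}
\item[(i)] If $\rho>1/2$, then $M\sim2\log(pn)/p$.
\item[(ii)] If $\rho=0$, then $M=n^{1/2+o(1)}$ and $x=n^{1/2+o(1)}$.
\item[(iii)] If $0<\rho\le1/2$, then $F(M)\sim\Lambda=\Theta(\log n)$ and $M=\Theta(\min\{M_k,M_{k+1}\})$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparing the two sides of~\eqref{eq:M} at $1$ shows that $M\ge1$, so $\Lambda\le\log n$. Note that the $j$th term of~\eqref{eq:M} equals $u_j(Mp^{j/2})^{j-1}/j!$.

(i) The term $j=2$ gives $Mp=O(\log n)$, so the other terms sum to $o(1)$. Thus $(1/2+o(1))Mp+o(1)=\log(pn)-\log(Mp)$, and the claim follows.

(ii) Here $\lambda$ and $L$ are both $n^{o(1)}$. Fix a small $\eps>0$. If $M\ge n^{1/2+\eps}$, then the term with $j=\lceil(\log n)/L\rceil$ is at least $e^{-1}(Mp^{j/2}/j)^{j-1}>\log n$, which is impossible. Suppose that $M\le n^{1/2-\eps}$. The terms with $p^j\ge n^{\eps-1}$ have $j=n^{o(1)}$ and are at most $n^je^{-n^\eps}$. The other terms are at most $n^{-\eps(j-1)/2}$. So the sum is $o(1)$, which is also impossible.

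(iii) The term $j=k+1$ gives $M=O(M_{k+1})$. Since $\rho(k+1)/2<\rho+1/2\le1$, we get $M\le n^{1-\Omega(1)}$ and $\Lambda=\Theta(\log n)$. The terms with $j<k$ are at most $n^je^{-n^{\Omega(1)}}$. Those with $j\ge k+2$ sum to $o(1)$, because $Mp^{(k+2)/2}=n^{-\Omega(1)}$. Hence $F(M)\sim\Lambda$. Finally, $F(M)/\log n$ has the order of $(M/M_k)^{k-1}+(M/M_{k+1})^k$.
\end{proof}

We record some consequences for $0<\rho\le1/2$. From the definition of $M_j$,
\begin{gather}
\Omega(p^{-k/2})\le M\le p^{-(k+1)/2}n^{o(1)},\label{eq:Mrange}\\
u_k\ge p^{(k-1)/2}\quad\text{whenever }M_k\le M_{k+1}.\label{eq:ulower}
\end{gather}
If $2/5\le\rho\le1/2$, then only the terms $j=2,3$ of~\eqref{eq:M} matter, and
\begin{equation}\label{eq:quad}
\tfrac12u_2pM+\tfrac16p^3M^2\sim\Lambda,
\qquad
x=\Theta\left(\frac{u_2np^2}{\log n}+\frac{np^{5/2}}{\sqrt{\log n}}\right).
\end{equation}
If $\rho<2/5$ and $\rho\ne1/3$, then $x=n^{\Omega(1)}$. Indeed, either $\rho>1/k$ and $x\ge np^{(k+2)/2}n^{o(1)}$, or $\rho=1/k$ with $k\ge4$ and $x\ge np^{(k+3)/2}n^{o(1)}$. If $\rho=1/3$, then $x\to\infty$: use $M_3$ when $np^3\le\frac1{10}\log n$, and $M_4$ otherwise.

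Thus $x\to0$ in part (a) of Theorem~\ref{thm:main}, $x\to y$ in part (b), and $x\to\infty$ in parts (c) and (d). The formulas in (a) and (b) agree with $\chi^*$ by Lemma~\ref{lem:M}(i) and by solving the quadratic in~\eqref{eq:quad}, which also shows that $\Lambda\sim\ell$. In (c), the maximum equals $\log(pn/\min_jM_j)$, and this is $\log x+O(1)$. The formula in (d) follows from Lemma~\ref{lem:M}(ii).

It remains to prove that whp $\chi_c(G)\sim\chi^*$. For $\rho>1/2$ this follows from \cite[Theorem~1.1(a)]{MMP}, which gives $\chi_c(G)\sim pn/(2\log(pn))$ whp when $pn\to\infty$ and $p\le n^{-1/2-\eps}$. \emph{We therefore assume from now on that $\rho\le1/2$.}

\section{Upper bounds}

We begin with the colouring by neighbourhoods from~\cite{BGGPS,MMP}.

\begin{lemma}\label{lem:nbhd}
For each $T\subseteq V$, the set $V\setminus U(T)$ can be partitioned into at most $|T|+1$ maximal-clique-free sets.
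\end{lemma}

\begin{proof}
Order $T$, and colour each vertex that has a neighbour in $T$ by its first such neighbour. Every resulting class lies in a neighbourhood. The vertices of $T$ that are still uncoloured form an independent set, which is the last class.
\end{proof}

\subsection{Upper bound for part (d)}

For $p$ bounded away from $1$ this bound is in~\cite{MMP}. We give a short proof that also allows $p\to1$.

\begin{theorem}\label{thm:updense}
If $\rho=0$, then whp $\chi_c(G)\le(1+o(1))\chi^*$.
\end{theorem}

\begin{proof}
Fix a small $\eps>0$, let $t=\lceil(1/2+2\eps)(\log n)/\lambda\rceil=n^{o(1)}$, and expose the edges meeting $T=[t]$. By Markov's inequality, whp $|U(T)|\le m:=n^{1/2-\eps}$. The expected number of maximal cliques of size at least $2$ inside $U(T)$ is then at most
\[
\sum_{2\le j\le m}\big(mp^{(j-1)/2}\big)^je^{-np^j/2}.
\]
This is $o(1)$, as we see by splitting the sum at $p^j=n^{\eps-1}$ as in Lemma~\ref{lem:M}(ii). So whp $\chi_c(G)\le t+2$. Since $\chi^*\sim(\log n)/(2\lambda)\to\infty$, the result follows.
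\end{proof}

\subsection{Upper bounds for parts (a)--(c)}

In this subsection $0<\rho\le1/2$. The next lemma controls the overlap of two colourings, using only degree conditions.

\begin{lemma}\label{lem:overlap}
Fix $\eps\in(0,1)$, and let $s$ be an integer with $n^{\Omega(1)}\le s\le n$. Put $D=(1-\eps)\log s$. Let $\cA$ be a family of subsets of a set $U$, with sizes between $2$ and $k+1$, such that for all distinct $v,v'\in U$,
\[
\sum_{K\in\cA:\,v\in K}\frac{w_K}{|K|}\le D,
\qquad
\sum_{K\in\cA:\,v,v'\in K}w_K\le2p.
\]
For $\tau:U\to[s]$, let $H(\tau)$ be the sum of $w_K$ over the monochromatic $K\in\cA$. If $\tau$ is uniformly random, then $\E e^{H(\tau)}\le\exp(|U|n^{-\Omega(1)})$.
\end{lemma}

\begin{proof}
Let $S$ contain each vertex of $U$ independently with probability $\gamma=p^{1/(2k)}$. For $v\in K\in\cA$, let $\xi_{v,K}=\gamma^{1-|K|}w_K/|K|$ if $K\setminus\{v\}\subseteq S$, and let $\xi_{v,K}=0$ otherwise. Put $D_v=\sum_{K\ni v}\xi_{v,K}$, so that $\E D_v\le D$. The variables $\xi_{v,K}$ and $\xi_{v,K'}$ are independent unless $K$ and $K'$ share a second vertex. Hence
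\[
\operatorname{Var}D_v\le\gamma^{-k}\cdot D\cdot2kp=2kD\sqrt p.
\]
Call $v$ \emph{active} if $v\notin S$ and $D_v\le D+1$. The event $v\in S$ is independent of $D_v$, and if $D_v>D+1$ then $D_v\le(D+1)(D_v-\E D_v)^2$. Therefore
\[
\E\big[D_v\mathbf 1_{\{v\text{ not active}\}}\big]\le\eta:=\gamma D+2kD(D+1)\sqrt p=n^{-\Omega(1)}.
\]

Let $H_S(\tau)$ be the sum of $\xi_{v,K}$ over active $v$ and monochromatic $K\ni v$. For each $\tau$ we have $\E_SH_S(\tau)\ge H(\tau)-\eta|U|$. By Jensen's inequality,
\[
\E_\tau e^{H(\tau)}\le e^{\eta|U|}\,\E_S\E_\tau e^{H_S(\tau)}.
\]
Now fix $S$ and the colours on $S$. Then $H_S(\tau)=\sum_{v\text{ active}}h_v(\tau(v))$, where the functions $h_v\ge0$ are fixed and $\sum_{i\in[s]}h_v(i)\le D+1$. The summands are independent, and
\[
\E e^{h_v(\tau(v))}=1+\frac1s\sum_{i\in[s]}\big(e^{h_v(i)}-1\big)\le1+\frac{e^{D+1}}s=1+es^{-\eps}.
\]
The lemma follows.
\end{proof}

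We can now construct colour classes of the second kind. Reserving a set $X$ of vertices to do the covering separates two sources of randomness: the edges to $X$ decide which sets are dangerous, and the edges inside $U$ decide which sets are cliques.

\begin{proposition}\label{prop:colour}
Fix $\eps\in(0,1/2)$. Let $m=\Theta(M)$, and let $s=n^{o(1)}\min\{n/M,1/p\}$ be an integer with $F(m)\le(1-2\eps)\log s$. Let $U$ and $X$ be fixed disjoint vertex sets with $k\le|U|\le N:=ms$ and $|X|=n-O(n/\log^3n)$. With probability $1-O(1/n)$, the set $U$ can be coloured with $(1+o(1))s$ colours so that every monochromatic clique is covered by a vertex of $X$.
\end{proposition}

\begin{proof}
Put $\bar u_k=\max\{u_k,p^{(2k-1)/4}\}$ and $\bar u_{k+1}=1$. By~\eqref{eq:Mrange}, replacing $u_k$ by $\bar u_k$ changes $F(m)$ by at most $p^{1/4}n^{o(1)}=o(1)$. In particular,
\begin{equation}\label{eq:termbound}
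\bar u_jm^{j-1}p^{\binom j2}=O(\log n)\qquad(j=k,k+1).
\end{equation}
Also $\bar u_km=\Omega(p^{-1/2})$. This follows from~\eqref{eq:Mrange} and~\eqref{eq:ulower} if $M_k\le M_{k+1}$, and from $m=\Omega(p^{-(k+1)/2})$ otherwise.

\emph{Part (1): the edges to $X$.} Let $\cU$ be the family of $k$-subsets of $U$ that are covered by no vertex of $X$. With probability $1-O(1/n)$ the following hold.
\begin{itemize}
\item[(P1)] Each $(k-1)$-subset of $U$ is covered by a vertex of $X$, and lies in at most $(1+o(1))\bar u_kN$ members of $\cU$.
\item[(P2)] If $k=2$, any two vertices have at most $2\bar u_2^2N$ common neighbours in the graph $\cU$.
\end{itemize}
To see (P1), fix a $(k-1)$-set $I$. By Chernoff's bounds, it is covered by at least $(1-O(\log^{-3}n))np^{k-1}$ vertices of $X$, except with superpolynomially small probability. Given these vertices, the events $I\cup\{z\}\in\cU$ are independent for different $z$. Each has probability at most $\exp(-(1-O(\log^{-3}n))np^k)\le(1+o(1))\bar u_k$, as we check by distinguishing whether or not $np^k\le\log^2n$. Chernoff's bounds and a union bound now give (P1). For (P2), argue in the same way with the union of the two neighbourhoods in $X$, noting that $\bar u_2^2N\ge p^{3/2}n^{1-o(1)}=n^{\Omega(1)}$.

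Fix the edges between $U$ and $X$ so that (P1) and (P2) hold, and let $\cB=\cU\cup\binom U{k+1}$. Call a colouring \emph{valid} if no monochromatic member of $\cB$ is a clique. By (P1), it suffices to find a valid colouring of $U$.

\emph{Part (2): regular colourings.} For $\sigma:U\to[s]$, let $\cB_\sigma$ be the family of monochromatic members of $\cB$. Call $\sigma$ \emph{regular} if each colour is used at most $(1+o(1))m$ times and, for each $(k-1)$-set $I$, is used on at most $(1+o(1))\bar u_km$ vertices $z$ with $I\cup\{z\}\in\cU$. For a suitable choice of the $o(1)$ terms, Chernoff's bounds show that at least half of all colourings are regular. For regular $\sigma$ and each $v\in U$,
\begin{equation}\label{eq:deg}
\sum_{K\in\cB_\sigma:\,v\in K}\frac{w_K}{|K|}\le(1+o(1))F(m)\le(1-\eps)\log s.
\end{equation}
Moreover, for each set $I$ with $i=|I|\ge2$,
\begin{equation}\label{eq:codeg}
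\sum_{K\in\cB_\sigma:\,K\supsetneq I}\frac{w_K}{w_I}\le n^{-\Omega(1)}.
\end{equation}
Indeed, the sets $K$ of size $j$ contribute $O\big(\bar u_j(mp^{(j+i-1)/2})^{j-i}\big)$. By~\eqref{eq:Mrange} this is $n^{-\Omega(1)}$ if $j+i-1\ge k+2$. The only other case is $i=2$ and $j=k\ge3$. There the contribution is $O((\log n)/(mp))$ by~\eqref{eq:termbound}, and $mp=\Omega(p^{-1/2})$.

\emph{Part (3): colouring almost all of $U$.} Let $\sigma$ and $\tau$ be regular, and let $\cE_\sigma$ be the event that $\sigma$ is valid. Let $\mu_\sigma$ and $\mu_{\sigma\tau}$ be the sums of $w_K$ over $\cB_\sigma$ and over $\cB_\sigma\cap\cB_\tau$. By~\eqref{eq:deg}, $\mu_\sigma\le N\log s$. Harris's inequality gives
\[
\Prob(\cE_\sigma)\ge\prod_{K\in\cB_\sigma}(1-w_K)\ge e^{-(1+2p)\mu_\sigma}.
\]
Apply Lemma~\ref{lem:janson} to $\cB_\sigma\cup\cB_\tau$. Any two distinct members can be ordered as $K,K'$ with $K'\not\subseteq K$. So~\eqref{eq:codeg}, with $I=K\cap K'$, gives $\Delta\le Nn^{-\Omega(1)}$. Hence
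\[
\frac{\Prob(\cE_\sigma\cap\cE_\tau)}{\Prob(\cE_\sigma)\Prob(\cE_\tau)}\le\exp\big(\mu_{\sigma\tau}+Nn^{-\Omega(1)}\big).
\]
Let $Z=\sum_\sigma\mathbf 1_{\cE_\sigma}/\Prob(\cE_\sigma)$, summed over regular $\sigma$. Then $\E Z^2/(\E Z)^2$ is the average of the left side above over regular pairs. By~\eqref{eq:deg} and~\eqref{eq:codeg}, Lemma~\ref{lem:overlap} applies to $\cA=\cB_\sigma$, for which $H(\tau)=\mu_{\sigma\tau}$. Restricting to regular $\tau$ costs at most a factor $2$. Thus, for some constant $c>0$ which we may take as small as we wish,
\[
\Prob(Z>0)\ge(\E Z)^2/\E Z^2\ge\exp(-Nn^{-c}).
\]

Let $Y$ be the least number of vertices whose removal from $U$ leaves a set with a valid $s$-colouring. Since $\cU$ is fixed, Azuma's inequality applies to $Y$. As $\Prob(Y=0)\ge\exp(-Nn^{-c})$, the lower tail bound gives $\E Y\le2Nn^{-c/2}$. The upper tail bound then shows that, with probability $1-O(1/n)$, we have $Y\le\eta N$, where $\eta=n^{-c/3}$. We take $c$ so small that $\eta s=n^{\Omega(1)}$.

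\emph{Part (4): the remaining vertices.} We claim that, with probability $1-O(1/n)$, for $j=k,k+1$ and every $R\subseteq U$ with $|R|\le\eta N$,
\begin{equation}\label{eq:sparse}
R\text{ contains at most }\sqrt\eta\,n^{o(1)}s^{j-1}|R|\text{ cliques of size $j$ from }\cB.
\end{equation}
This will finish the proof. Indeed, a random colouring of such a set $R$ with $\lceil s/\log^2n\rceil$ colours has, in expectation, at most $|R|/2$ monochromatic cliques from $\cB$. Discarding a vertex from each gives a valid colouring of at least half of $R$. After $O(\log n)$ repetitions with new colours, all of $R$ is coloured, using $o(s)$ colours.

Suppose first that $j=2$, so $k=2$. Let $d$ be the average degree of the graph $\cU[R]$. Counting paths of length two and using (P2), we get $d(d-1)\le2\bar u_2^2N|R|$. So $d\le1+\sqrt{2\eta}\,\bar u_2N$. By~\eqref{eq:termbound}, the number of edges of $G$ in $\cU[R]$ is binomial with mean $O(\sqrt\eta\,s|R|\log n)$. The second Chernoff bound, with a union bound over the at most $n^r$ sets of each size $r$, gives~\eqref{eq:sparse}.

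Now let $j\ge3$. The same union bound shows that each $R$ spans at most $7\eta Np|R|$ edges. Fix a pair $I$. Let $Y_I$ count the $j$-sets $K\in\cB$ containing $I$ in which all pairs other than $I$ are edges. Put
\[
b_i=\bar u_jN^{j-i}p^{\binom j2-\binom i2},\qquad B=\max\{1,b_2\}.
\]
Since $\log b_i$ is convex in $i$ and $b_j\le1$, we have $b_i\le B$ for $2\le i\le j$. Let $r=\lceil\log n\rceil$, and expand $\E Y_I^r$ as a sum over sequences $K_1,\dots,K_r$. Given the earlier sets, there are $O(r^j)$ choices for the intersection $J$ of $K_a$ with $I\cup K_1\cup\dots\cup K_{a-1}$. The pairs of $K_a$ not inside $J$ are new, so by (P1) each choice of $J$ contributes a factor $O(B)$. Thus $\E Y_I^r\le(O(r^jB))^r$. By Markov's inequality, $Y_I=O(B\log^jn)$ with probability at least $1-n^{-4}$.

It follows that each $R$ contains at most $\eta\,n^{o(1)}NpB|R|$ of the cliques in question. It remains to check that $NpB\le n^{o(1)}s^{j-1}$. By~\eqref{eq:termbound}, $Npb_2=O(s^{j-1}\log n)$. As $Np=s\cdot mp$, we need only show that $mp\le n^{o(1)}s^{j-2}$. If $\rho\ge2/5$, then~\eqref{eq:quad} gives $mp\le n^{o(1)}p^{-1/2}\le n^{o(1)}s$. If $\rho<2/5$, then $s=n^{o(1)}/p$ and $k\ge3$, so $mp\le n^{o(1)}p^{-(k-1)/2}\le n^{o(1)}s^{k-2}$. This proves~\eqref{eq:sparse}.
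\end{proof}

\begin{theorem}\label{thm:upsparse}
If $0<\rho\le1/2$, then whp $\chi_c(G)\le(1+o(1))\chi^*$.
\end{theorem}

\begin{proof}
Let $t=\lceil(\log x)/\lambda\rceil$ if $x>1$, and $t=0$ otherwise. Let $s_0=\min\{n/M,1/\lambda\}$, so that $\chi^*=t+s_0+O(1)$. Expose the edges meeting $T=[t]$. Whp $|U(T)|\sim n(1-p)^t\sim s_0M$.

Let $\alpha\in(0,1]$ be the limit of $(\log s_0)/\Lambda$. Fix a small $\eps>0$, and put
\[
m=(1-3\eps)\alpha M,\qquad b=\lceil\log^3n\rceil,\qquad s=\left\lceil\frac{(1+\eps)s_0M}{bm}\right\rceil.
\]
Since $F(m)/m$ is non-decreasing, $F(m)\le(1-3\eps)\alpha F(M)\le(1-2\eps)\log s$. Split $U(T)$ as evenly as possible into $b$ parts. Apply Proposition~\ref{prop:colour} to each part $U$, with $X=V\setminus(T\cup U)$ and a new set of colours. Together with Lemma~\ref{lem:nbhd}, this shows that whp
\[
\chi_c(G)\le t+1+(1+O(\eps))s_0/\alpha.
\]
If $\alpha=1$, we are done. If $\alpha<1$, then $x>1$ and $\log x=\Lambda-\log s_0=\Omega(\log n)$. In that case $s_0=o(t)$, and again we are done.
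\end{proof}

\section{Lower bounds}

If $W$ is maximal-clique-free, then every clique of size at least $2$ in $W$ is covered by a vertex outside $W$. To see this, extend the clique to a maximal one. We shall therefore look for cliques in $W$ that no outside vertex covers, treating outside vertices of high and low degree separately.

For $A\subseteq V$ and $v\notin A$, let $\theta_A(v)=|\Gamma(v)\cap A|/|A|$. Call $v$ \emph{heavy} for $A$ if $\theta_A(v)>p^{2/3}$, and \emph{light} otherwise. Define
\[
\phi(\theta)=\theta\log\frac\theta p+(1-\theta)\log\frac{1-\theta}{1-p},
\qquad
J(A)=\sum_{v\text{ heavy for }A}\phi(\theta_A(v)).
\]
The function $\phi$ increases on $[p,1]$, where it satisfies $\phi(\theta)\ge2(\theta-p)^2$ and $\phi(\theta)\ge\theta\log(\theta/(ep))$. Using the first bound when $\rho=0$ and the second when $\rho>0$, we get $\phi(p^{2/3})\ge p^{2/3}n^{-o(1)}$. The second bound also gives
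\begin{align}
\phi(\theta)&\ge(1/3-o(1))\,\theta L&&\text{if $p\to0$ and $\theta>p^{2/3}$},\label{eq:phi1}\\
\phi(\theta)&\ge(1-o(1))\,\theta L&&\text{if $\rho>0$ and $\theta\ge1/\log n$}.\label{eq:phi2}
\end{align}

\begin{lemma}\label{lem:heavy}
Let $a$ be an integer with $ap^{2/3}=n^{\Omega(1)}$ and $a\le n^{1-\Omega(1)}$, and let $\delta=1/\log n$. Each fixed $a$-set $A$ satisfies $\E e^{(1-\delta)aJ(A)}\le2$. Moreover, whp every $a$-set $A$ has $J(A)\le(1+o(1))\log(n/a)$, and hence has at most $p^{-2/3}n^{o(1)}$ heavy vertices.
\end{lemma}

\begin{proof}
The variables $\theta_A(v)$ are independent, and $\Prob(\theta_A(v)=\theta)\le e^{-a\phi(\theta)}$. So the expectation is at most $(1+ae^{-\delta a\phi(p^{2/3})})^n\le2$. The second assertion follows from Markov's inequality and $\binom na\le(en/a)^a$.
\end{proof}

The next lemma says that light vertices cover hardly more sets than expected. Within each batch, its proof counts sequences of disjoint events, as in the upper tail bounds of Janson and Ruci\'nski~\cite{JR} and Warnke~\cite{Warnke}.

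\begin{lemma}\label{lem:light}
Let $A$ and $X$ be disjoint vertex sets, and let $\cF$ be a family of $j$-subsets of $A$, where $np^j\le\log^2n$. Let $\cD$ be a down-set of subsets of $A$. Suppose that, for each $Q\in\cD$, every member of $\cF$ inside $Q$ meets at most $C$ members of $\cF$ inside $Q$, counting itself. Condition on $\Gamma(v)\cap A\in\cD$ for all $v\in X$, and put $y=|X|p^j$. Then, except with probability at most
\[
(\log n)^6\exp\left(-\frac{e^{-y}|\cF|}{C\log^{10}n}\right),
\]
at least $(1-o(1))e^{-y}|\cF|$ members of $\cF$ are covered by no vertex of $X$.
\end{lemma}

\begin{proof}
Split $X$ into $b=\lceil\log^5n\rceil$ batches of size at most $|X|/b+1$, and expose them in turn. Put $\beta=(|X|/b+1)p^j=O(\log^{-3}n)$ and $\xi=\log^{-6}n$. Consider one batch, and let $\cF'$ be the family not covered by earlier batches. For $v$ in the batch and $K\in\cF'$, say that $(v,K)$ \emph{occurs} if $v$ covers $K$. An occurring pair uses $j$ edges, and shares edges with at most $C$ occurring pairs.

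Call the batch \emph{bad} if more than $(\beta+2\xi)|\cF'|$ pairs occur, and let $r=\lceil\xi|\cF'|/C\rceil$. In a bad batch, choosing greedily gives at least $((\beta+\xi)|\cF'|)^r$ sequences of $r$ edge-disjoint occurring pairs. By Harris's inequality, the expected number of such sequences under our conditioning is at most $(\beta|\cF'|)^r$. So the batch is bad with probability at most
\[
\left(\frac\beta{\beta+\xi}\right)^r\le\exp\left(-\Omega\left(\frac{|\cF'|}{C\log^9n}\right)\right).
\]
As long as no batch has been bad, the uncovered family has size at least $(1-\beta-2\xi)^b|\cF|=(1-o(1))e^{-y}|\cF|$. Summing over the possibilities for the first bad batch proves the lemma.
\end{proof}

Finally, we need to know that no choice of neighbourhoods is much better than a typical one.

\begin{lemma}\label{lem:dom}
If $t_0\ge1$ and $n(1-p)^{t_0}\ge t_0n^{\Omega(1)}$, then whp every set $T$ with $|T|\le t_0$ satisfies $|U(T)|\ge(1-o(1))n(1-p)^{|T|}$.
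\end{lemma}

\begin{proof}
The size of $U(T)$ is binomial with mean $(1-o(1))n(1-p)^{|T|}\ge t_0n^{\Omega(1)}$. Apply Chernoff's bounds and a union bound over the at most $(n+1)^{t_0}$ sets $T$.
\end{proof}

\subsection{Lower bounds for parts (a) and (b)}

In this subsection $x=O(1)$. Thus $2/5\le\rho\le1/2$, the estimates~\eqref{eq:quad} apply, and $\Lambda\le L+O(1)$. Heavy vertices make it easier for a set to be maximal-clique-free, but they are themselves unlikely. The following proof weighs these two effects against each other.

\begin{theorem}\label{thm:sharp}
Suppose that $x=O(1)$. Fix $\eps\in(0,1/2)$ and let $m=\lceil(1+\eps)M\rceil$. Whp, for every maximal-clique-free set $W$ with $|W|\ge m$, there is a vertex $v$ with $|W\setminus\Gamma(v)|\le\eps|W|$.
\end{theorem}

\begin{proof}
Given an $m$-set $A$, call $v\notin A$ \emph{admissible} if $\theta_A(v)\le1-\eps/2$. Say that $A$ \emph{fails} if each edge and each triangle in $A$ is covered by an admissible vertex. Suppose that $W$ is a counterexample to the theorem. By Chernoff's bounds for a random $m$-subset of $W$, there is an $m$-set $A\subseteq W$ for which all vertices outside $W$ are admissible. This set $A$ fails. By Lemma~\ref{lem:heavy}, it is therefore enough to show that whp no $m$-set $A$ with $J(A)\le2\log n$ fails.

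Fix $A$. Expose the set of heavy vertices and their neighbourhoods in $A$, and suppose that $J(A)\le2\log n$. By~\eqref{eq:phi1}, the sum of $\theta_A(v)$ over heavy $v$ is $O(1)$. Let $S$ be the sum of those $\theta_A(v)$ that are at least $1/\log n$. By~\eqref{eq:phi2},
\begin{equation}\label{eq:JS}
J(A)\ge(S-o(1))\Lambda.
\end{equation}
For $j=2,3$, let $\cF_j$ consist of the $j$-subsets of $A$ covered by no admissible heavy vertex. A vertex $v$ covers at most a proportion $\theta_A(v)^2$ of the $j$-subsets. Hence
\[
|\cF_j|\ge\big(f-O(1/\log n)\big)\binom mj,
\qquad\text{where }f=\max\{0,\,1-(1-\eps/2)S\}.
\]
We claim that the conditional probability that $A$ fails is at most
\begin{equation}\label{eq:fail}
\exp\big(-((1+\eps)f-o(1))\,m\Lambda\big).
\end{equation}

This is trivial if $f\le(\log n)^{-1/2}$, so assume otherwise. Apply Lemma~\ref{lem:light} to $\cF_j$ and the light vertices, with $C=j(p^{2/3}m)^{j-1}$. We do this for $j=3$, and also for $j=2$ if $u_2\ge p^{3/5}$. Except with probability $\exp(-mn^{\Omega(1)})$, in each application at least $(1-o(1))u_jf\binom mj$ sets are covered by no admissible vertex. If $u_2<p^{3/5}$, then $u_2pm=o(1)$, and we simply discard the pairs.

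Now expose the edges inside $A$, and apply Lemma~\ref{lem:janson} to all the uncovered sets just found. By~\eqref{eq:quad},
\[
\mu\ge(1-o(1))fm\left(\tfrac12u_2pm+\tfrac16p^3m^2\right)\ge(1+\eps-o(1))fm\Lambda.
\]
If two distinct sets share a pair, then one of them is a triple with a vertex outside the other. So $\Delta=O(\mu mp^2)=o(\mu)$, and~\eqref{eq:fail} follows.

For every $S\ge0$ we have $S+(1+\eps)f\ge1+\eps/2$, as we see by checking $S=0$ and $S=(1-\eps/2)^{-1}$. By~\eqref{eq:JS}, the bound~\eqref{eq:fail} is thus at most
\[
e^{(1-\delta)mJ(A)}\exp\big(-(1+\eps/2-o(1))m\Lambda\big),
\]
with $\delta$ as in Lemma~\ref{lem:heavy}. The first factor has expectation at most $2$. A union bound over the $\binom nm\le e^{m(\Lambda+1)}$ choices of $A$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:lowsparse}
If $x=O(1)$, then whp $\chi_c(G)\ge(1-o(1))\chi^*$.
\end{corollary}

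\begin{proof}
Here $\chi^*=O(1/p)$, so Lemma~\ref{lem:dom} applies with $t_0=\chi^*$. Assume its conclusion, the conclusion of Theorem~\ref{thm:sharp}, and that all degrees are at most $2pn$. These all hold whp.

Consider a clique colouring with $s\le\chi^*$ classes, of which $t$ have size at least $m$. For each of these $t$ classes take the vertex given by Theorem~\ref{thm:sharp}, and let $T$ be the set of these vertices. Each such class has size at most $4pn=O(M)$, so it has $O(\eps M)$ vertices in $U(T)$. Therefore
\[
(1-o(1))n(1-p)^t\le|U(T)|\le(s-t)m+O(\eps Mt).
\]
Dividing by $M$, adding $t$ and using~\eqref{eq:chistar}, we get $(1-o(1))\chi^*\le(1+O(\eps))s$. As $\eps$ is arbitrary, the result follows.
\end{proof}

\subsection{Lower bounds for parts (c) and (d)}

In this subsection $x\to\infty$. We can now afford to lose a factor $x^{o(1)}$ in the size of a set, but we must allow larger cliques.

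\begin{theorem}\label{thm:general}
Suppose that $x\to\infty$. There is $m^*=Mx^{o(1)}$ such that whp, for every maximal-clique-free set $W$, there is a vertex $v$ with $|W\setminus\Gamma(v)|\le m^*$.
\end{theorem}

\begin{proof}
We choose a clique size $j$, a part size $m$ and an integer $r<j$ as follows.
\begin{itemize}
\item If $\rho=0$, let $j=\lceil(\log n)/L\rceil$, $m=\lceil jp^{-2}\sqrt n\,\rceil$ and $r=\lfloor j/3\rfloor$. Here $j\to\infty$.
\item If $\rho>0$, let $j\in\{k,k+1\}$ minimise $M_j$, and let $m=\lceil\kappa M_j\rceil$ and $r=\lceil j/2\rceil$. Here $\kappa=100$ if $x=n^{o(1)}$, and $\kappa=\log^2n$ if $x=n^{\Omega(1)}$.
\end{itemize}
Put $h=j-r$ and $m^*=jm$. By Lemma~\ref{lem:M}, $m^*=Mx^{o(1)}$. In both cases we have $3\le j=n^{o(1)}$ and, using~\eqref{eq:ulower},
\begin{equation}\label{eq:params}
u_j\ge p^{(j-1)/2},\qquad np^j=O(\log n),\qquad \log(n/m)\le(1/2+o(1))jL.
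\end{equation}
A \emph{transversal} of disjoint sets $A_1,\dots,A_j$ is a set consisting of one vertex from each.

\emph{Part (1): choosing the parts.} Assume the conclusion of Lemma~\ref{lem:heavy} for $a=m$ and $a=rm$. Let $W$ satisfy $|W\setminus\Gamma(v)|>jm$ for every $v$. We shall find disjoint $m$-sets $A_1,\dots,A_j\subseteq W$ with the following property. If $Y$ is the set of vertices outside $W$ that are heavy for some $A_i$, then at least $m^j/3$ transversals are covered by no vertex of $Y$.

Choose $A_1,\dots,A_r$ arbitrarily, let $B$ be their union, and write $\theta=\theta_B$. List the vertices outside $W$ as $v_1,v_2,\dots$ in non-increasing order of $\theta$. For $1\le i\le h$, choose $A_{r+i}\subseteq W\setminus\Gamma(v_i)$ disjoint from the earlier parts, making an arbitrary choice if the list has run out. Then $v_1,\dots,v_h$ cover no transversal. Any other $v\notin W$ covers at most a proportion $\prod_{i\le r}\theta_{A_i}(v)\le\theta(v)^r$ of the transversals, by the AM--GM inequality. So it suffices to show that
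\[
\Sigma:=\sum_{v\in Y\setminus\{v_1,\dots,v_h\}}\theta(v)^r\le\frac23.
\]
Since $|Y|\le p^{-2/3}n^{o(1)}$, the vertices that are light for $B$ contribute at most $p^{2(r-1)/3}n^{o(1)}=o(1)$. We may thus assume that $v_{h+1}$ exists and that $z:=\theta(v_{h+1})>p^{2/3}$. By~\eqref{eq:params}, $J(B)\le(1/2+o(1))jL$.

Suppose that $\rho>0$. By~\eqref{eq:phi1}, the vertices that are heavy for $B$ and have $\theta(v)<1/\log n$ contribute $o(1)$. By~\eqref{eq:phi2}, the values $\theta(v)\ge1/\log n$ sum to at most some $S=j/2+o(1)$. So if $z<1/\log n$ then $\Sigma=o(1)$. Otherwise, by the AM--GM inequality,
\[
\Sigma\le z^{r-1}(S-hz)+o(1)\le\left(\frac{r-1}h\right)^{r-1}\left(\frac j{2r}\right)^r+o(1).
\]
The main term is $(1-1/r)^{r-1}\le1/2$ for even $j$, and $(1-1/(2r))^r<e^{-1/2}$ for odd $j$. Hence $\Sigma\le2/3$.

Suppose that $\rho=0$. Since $h\phi(z)\le J(B)$ and $h\ge2j/3$, we have $\phi(z)\le4L/5$. Write $1-z=y(1-p)$, with $0\le y\le1$. Using $1-p\le L$, we get
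\[
\frac L5\le L-\phi(z)=(1-z)L+z\log\frac1z+(1-z)\log\frac1y\le\left(2y+y\log\frac1y\right)L.
\]
Thus $y\ge1/50$, that is, $z\le1-(1-p)/50$. If $p$ is bounded away from $0$, then $1-p=\Theta(L)$, so $\Sigma\le|Y|z^r\le n^{o(1)}e^{-\Omega(jL)}=o(1)$. If $p\to0$, then~\eqref{eq:phi1} gives $\Sigma\le o(1)+O(j)z^{r-1}=o(1)$. This completes part (1).

\emph{Part (2): the light vertices.} Now fix any disjoint $m$-sets $A_1,\dots,A_j$, with union $A$. Let $X$ be the set of vertices outside $A$ that are light for every $A_i$. Expose $X$, and the neighbourhoods in $A$ of the vertices outside $A\cup X$. By Lemma~\ref{lem:heavy}, we need only consider the case in which there are at most $m$ such vertices. Fix a set $Y$ of them for which the family $\cF$ of transversals covered by no vertex of $Y$ has size at least $m^j/3$. We shall prove the following claim.
\begin{quote}
Except with conditional probability $O(e^{-3jm\log n})$, some member of $\cF$ is a clique covered by no vertex of $X$.
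\end{quote}
There are at most $n^{jm}2^m$ choices of the parts and of $Y$, so whp this conclusion holds for all of them. For the choice made in part (1) we have $V\setminus W\subseteq X\cup Y$, so $W$ is not maximal-clique-free. Thus the claim implies the theorem.

Apply Lemma~\ref{lem:light} with $C=j(p^{2/3}m)^{j-1}$. By~\eqref{eq:params},
\[
u_j|\cF|/C\ge mp^{-(j-1)/6}n^{-o(1)}=mn^{\Omega(1)}.
\]
So, except with probability $\exp(-mn^{\Omega(1)})$, there is a family $\cF'\subseteq\cF$ of at least $u_jm^j/4$ transversals covered by no vertex of $X$.

\emph{Part (3): finding a clique.} Expose the edges inside $A$, and apply Lemma~\ref{lem:janson} to $\cF'$. We have
\begin{equation}\label{eq:jansonsum}
\mu\ge\frac14u_jm^jp^{\binom j2},
\qquad
\frac{\mu+\Delta}\mu\le\sum_{i=2}^j\binom ji\big(mp^{(j+i-1)/2}\big)^{j-i}.
\end{equation}
If $\rho=0$, then $u_j\ge1/e$, and so
\[
\frac{\mu+\Delta}{\mu^2}\le4e\sum_{i=2}^j\left(\frac{jp^{-(i-1)/2}}m\right)^i.
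\]
The logarithm of the summand is convex in $i$. The summand is $m^{-2}n^{o(1)}$ at $i=2$, and at most $p^{2j}\le n^{-2}$ at $i=j$. So the failure probability is at most $\exp(-m^2n^{-o(1)})$, as required.

If $\rho>0$, then $\mu\ge\frac14\kappa^{j-1}m\log n$ by the definition of $M_j$. Since $M_j\le M_{k+1}$, we have
\begin{equation}\label{eq:mupper}
m=O\big(\kappa p^{-(k+1)/2}(\log n)^{1/k}\big).
\end{equation}
In the sum in~\eqref{eq:jansonsum}, the term $i=j$ is $1$, and the terms with $2<i<j$ are $o(1)$. The term $i=2$ is $o(1)$ if $j=k+1$, and is $O(\kappa^{j-2}\log n)$ if $j=k$. When $\kappa=\log^2n$, we get $\mu^2/(\mu+\Delta)=\Omega(m\log^2n)$, which suffices. When $\kappa=100$ and the term $i=2$ is $o(1)$, we get $\mu^2/(\mu+\Delta)\sim\mu$, which also suffices.

We are left with $x=n^{o(1)}$ and $j=k$. By the estimates for $x$ in Section~2, $\rho\in\{2/5,1/3\}$ and $j=3$. If $\rho=2/5$, then the term $i=2$ is $3mp^2=o(1)$. So only the case $\rho=1/3$ remains.

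\emph{Part (4): the window near $n^{-1/3}$.} Here $M_3=n^{2/3+o(1)}$, so $np^3\sim\frac13\log n$. Also $mp^2=O((\log n)^{1/3})$ by~\eqref{eq:mupper}. We repeat part (2) more carefully, to obtain a family $\cF'$ of at least $u_3m^3/100$ uncovered transversals in which each pair lies in at most $m/\log n$ members. For such a family,
\[
\mu\ge100\,m\log n\qquad\text{and}\qquad\Delta\le3\mu mp^2/\log n=o(\mu),
\]
so Lemma~\ref{lem:janson} will prove the claim.

Choose disjoint sets $X_1,X_2,X_3\subseteq X$, each of size $\lceil p^{-3}\log\log n\rceil=o(n)$, and expose $X_1$ first. Put $m'=\lceil m/\log^4n\rceil$. The \emph{link} of a pair in $A_1\times A_2$ is the set of members of $\cF$ containing it. Call a pair \emph{poor} if its link has at least $m'$ members, but less than a proportion $1/(2\log n)$ of them are left uncovered by $X_1$.

Fix $m'$ disjoint pairs whose links each have at least $m'$ members, and apply Lemma~\ref{lem:light} to the union of these links and the set $X_1$. Since the pairs are disjoint, we may take $C=3p^{2/3}m$. Also $e^{-y}\sim1/\log n$. So the pairs are all poor with probability at most $\exp(-mn^{\Omega(1)})$. There are at most $n^{2m}$ choices of the pairs. Hence, except with probability $\exp(-mn^{\Omega(1)})$, there are no $m'$ disjoint poor pairs, and so there are at most $2m'm$ poor pairs in all.

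The links of the poor pairs, together with the links of size less than $m'$, then contain at most $3m'm^2=o(|\cF|)$ transversals. Discard these. From every other link, of size $d$ say, keep exactly $\lceil d/(2\log n)\rceil$ members that are not covered by $X_1$. This leaves at least $|\cF|/(3\log n)$ transversals, and each pair in $A_1\times A_2$ lies in at most $m/\log n$ of them.

This step used only that $|\cF|\ge m^3/\log^3n$. We may therefore repeat it on the remaining family, first with $X_2$ and the pairs in $A_1\times A_3$, and then with $X_3$ and the pairs in $A_2\times A_3$. At least $m^3/(81\log^3n)$ transversals remain, and every pair lies in at most $m/\log n$ of them. Finally, apply Lemma~\ref{lem:light} to the rest of $X$, with $C$ as in part (2). Now $e^{-y}\ge u_3\log^3n$. So, except with probability $\exp(-mn^{\Omega(1)})$, at least $u_3m^3/100$ transversals stay uncovered. This gives the required family $\cF'$.
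\end{proof}

\begin{corollary}\label{cor:lowdense}
If $x\to\infty$, then whp $\chi_c(G)\ge(1-o(1))\chi^*$.
\end{corollary}

\begin{proof}
Fix $\eps\in(0,1)$ and put $t_0=(1-\eps)(\log x)/\lambda\sim(1-\eps)\chi^*$. Then $n(1-p)^{t_0}=x^\eps M/\lambda$. Since $M=n^{\Omega(1)}$, Lemma~\ref{lem:dom} applies. Assume its conclusion and that of Theorem~\ref{thm:general}, and suppose that there is a clique colouring with at most $t_0$ classes. Let $T$ consist of the vertices given by Theorem~\ref{thm:general}, one for each class. Then
\[
(1-o(1))\frac{x^\eps M}\lambda\le|U(T)|\le t_0m^*\le\frac{x^{o(1)}M}\lambda,
\]
which is impossible as $x\to\infty$.
\end{proof}

Theorems~\ref{thm:updense} and~\ref{thm:upsparse} and Corollaries~\ref{cor:lowsparse} and~\ref{cor:lowdense} together complete the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:main} follows by substituting into parts (a) and (c).

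\section{Concluding remarks}

Two finer questions remain.
\begin{itemize}
\item We have determined only the leading term. For constant $p\in(0,1)$, the proof of Theorem~\ref{thm:general} has $m^*=O(\sqrt n\log^2n)$. The argument of Corollary~\ref{cor:lowdense} then gives $\chi_c(G)\ge\frac12\log_{1/(1-p)}n-O(\log\log n)$ whp, which extends the form of the lower bound in~\cite{DZ} to $p<1/2$. What is the second term of $\chi_c(G)$, for constant $p$ and in the sparser ranges?
\item When $1-p=n^{-\alpha}$ for a constant $\alpha>0$, the clique chromatic number is bounded whp, so an asymptotic formula would amount to an exact value. Which values occur, and where are the thresholds between them?
\end{itemize}

\end{document}
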